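\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\cS{\mathcal S}
\newcommand\fR{\mathsf R}
\newcommand\fA{\mathsf A}
\newcommand\fS{\mathsf S}
\newcommand{\eps}{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title[Superlinear coefficient growth of starlike mappings]{Superlinear coefficient growth of starlike mappings in a fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent 0pt
\parskip 4pt

\begin{abstract}
We show that Littlewood's estimate $a_m=O(m)$ fails for the class of starlike mappings of a fixed polydisc. On $\D^{16}$, the best bound for the homogeneous term of degree $m$ is not $O(m(\log m)^\beta)$ for any $\beta<1/4$. If the dimension may grow linearly with $m$, the best bound is not $O(m^{1+\delta})$, where $\delta>0$ is an absolute constant. The proofs construct semigroups in which boundary contact passes from one coordinate to another with little loss.
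\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\D^n$ be the unit ball of $\C^n$ for the maximum norm $\|\cdot\|$, and let $G$ be an infinitesimal generator on $\D^n$ with $G(0)=0$ and $G'(0)=-I$. Its semigroup $(F_t)_{t\ge0}$ is the decreasing Loewner chain given by the autonomous equation
\[
\frac{\partial}{\partial t}F_t(z)=F_t'(z)\cdot G(z),\qquad F_0(z)=z,
\]
see \cite{HSS24}. The limit $f=\lim_{t\to\infty}e^tF_t$ is a \textit{normalized starlike mapping}: it is univalent, $f(0)=0$, $f'(0)=I$, and its image is starlike with respect to $0$. All normalized starlike mappings arise in this way. Write $f=\sum_{m\ge1}P_m$ for the homogeneous expansion and put
\[
\mu_m(n)=\sup\{\|P_m(w)\|:\ f\text{ normalized starlike on }\D^n,\ \|w\|=1\}.
\]
Products with the identity show that $\mu_m(n)$ is nondecreasing in $n$.

Nevanlinna proved that $\mu_m(1)=m$. For arbitrary normalized univalent functions on $\D$, Littlewood \cite{Lit25} obtained $|a_m|<em$, and de Branges \cite{dB85} obtained $|a_m|\le m$. For $n\ge2$, univalence alone gives no bound. For starlike mappings, the growth theorem and Cauchy's estimates give
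\[
m\le\mu_m(n)\le Cm^2 .
\]
The Bieberbach conjecture in several complex variables, as posed by Gong \cite{Gon99}, states that $\mu_m(n)=m$. It holds for $m=2$. Estimates in higher degrees have been proved under additional hypotheses on the mapping, see \cite{HH08}, \cite{LLX15}, \cite{LWY15} and \cite{HKK24}. The corresponding problem for non-autonomous Loewner chains is discussed in \cite{GHK02}, \cite{BR16} and \cite{Sch17}.

A much weaker statement than Gong's conjecture is the analogue of Littlewood's theorem, $\mu_m(n)\le C(n)\,m$, with a constant that may depend arbitrarily on the dimension. Our main result is that this is false.

\begin{theorem}\label{thm:fixed}
If $n\ge16$ and $\beta<1/4$, then
\begin{equation}\label{eq:main}
\limsup_{m\to\infty}\frac{\mu_m(n)}{m(\log m)^\beta}=\infty .
\end{equation}
More generally, \eqref{eq:main} holds if $k\ge3$ is an integer, $n\ge3k+7$ and $\beta<\frac12-2^{1-k}$.
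\end{theorem}

For bounds that do not depend on the dimension, the exponent $1$ itself is wrong.

\begin{theorem}\label{thm:power}
There is an absolute constant $\delta>0$ such that
\[
\limsup_{m\to\infty}\frac{\mu_m(3m)}{m^{1+\delta}}=\infty .
\]
\end{theorem}

Both proofs produce a complex line on which one component of $f$ is almost as large as the Koebe function near many different boundary points. A trajectory that starts near such a point has to leave the boundary almost as sl. A trajectory that starts near such a point has to leave the boundary almost as slowly as the growth theorem permits, namely at the rate $e^{t/2}$. We construct a pair of coordinates that can take over this slow behaviour from another coordinate. The transfer has a speed proportional to a small parameter $\kappa$, while it worsens the rate only by an amount proportional to $\kappa^2$. Arranging such pairs in a binary tree gives Theorem \ref{thm:power}. In a fixed dimension the same few pairs must serve all boundary points, so the autonomous flow has to end each transfer at the right moment by itself.

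Our vector fields use the convex structure of the half-plane as well as that of the disc. Hotta, Schlei{\ss}inger and Sugawa \cite{HSS24} point out that the two lead to different nonlinear resolvents. In the same way, they lead to different generators of the form ``self-mapping minus identity''.

We proceed in four steps.
\begin{itemize}
\item Section \ref{sec:semi} recalls the growth theorem and introduces three elementary vector fields.
\item Section \ref{sec:cell} contains the transfer mechanism.
\item Theorem \ref{thm:power} is proved in Section \ref{sec:tree}.
\item Theorem \ref{thm:fixed} is proved in Section \ref{sec:fixed}, which does not use Section \ref{sec:tree}.
\end{itemize}

\section{Semigroups and starlike mappings}\label{sec:semi}

The following facts go back to Suffridge \cite{Suf70} and Poreda \cite{Por87}; see also \cite{GHK02} and \cite[Chapters 6--8]{GK03}.

\begin{theorem}\label{thm:known}
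Let $G:\D^n\to\C^n$ be holomorphic with $G(0)=0$, $G'(0)=-I$ and $\Re(G_k(z)/z_k)<0$ whenever $|z_k|=\|z\|>0$. Then $G$ generates a semigroup $(F_t)$ on $\D^n$. The locally uniform limit $f=\lim_{t\to\infty}e^tF_t$ exists, is normalized starlike, and satisfies $f\circ F_t=e^{-t}f$. Moreover,
\[
\frac{e^t\|F_t(z)\|}{(1-\|F_t(z)\|)^2}\le\frac{\|z\|}{(1-\|z\|)^2},\qquad
\|f(z)\|\ge\frac{\|z\|}{(1+\|z\|)^2}.
\]
\end{theorem}

Put $W(u)=(1+u)/(1-u)$. For $d=1,2$, let $\cS_d$ be the set of holomorphic functions $\omega:\D^n\to\D$ that vanish to order at least $d$ at $0$. By the Schwarz lemma, such functions satisfy $|\omega(z)|\le\|z\|^d$.

\begin{definition}
Let $u$ be one of the coordinates of $z$. For $\omega\in\cS_1$ we put $\fR[\omega]=-u/W(\omega)$. For $\omega\in\cS_2$ we put
\[
\fA[\omega]=\frac{(1-u)(\omega-u)}{1-\omega},\qquad
\fS[\omega]=\frac12\left(\frac{(1-u)(\omega-u)}{1-\omega}+\frac{(1+u)(\omega-u)}{1+\omega}\right).
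\]
In an equation such as $\dot u=\fA[\omega]$, the field always refers to the coordinate on the left.
\end{definition}

In the half-plane coordinate $U=W(u)$, the three equations read
\begin{equation}\label{eq:U}
\dot U=\frac{1-U^2}{2W(\omega)},\qquad \dot U=W(\omega)-U,\qquad
\dot U=\frac12\Big(W(\omega)-\frac{U^2}{W(\omega)}\Big).
\end{equation}
The field $\fR[u]=\fA[u^2]$ generates the semigroup of the Koebe function. The field $\fS$ changes sign under $(u,\omega)\mapsto(-u,-\omega)$.

\begin{lemma}\label{lem:adm}
If each component of $G$ is a convex combination of fields of these three types, then Theorem \ref{thm:known} applies to $G$.
\end{lemma}

\begin{proof}
Each field equals $-u+O(\|z\|^2)$. Let $|u|=\|z\|>0$. Clearly $\Re(\fR[\omega]/u)<0$. If $\omega\in\cS_2$, then $|\omega/u|<1$, and
\[
-\frac{\fA[\omega]}{u}=\frac{2}{W(u)+W(\omega/u)}
\]
has positive real part. The second term of $\fS[\omega]$ is treated by replacing $(u,\omega)$ with $(-u,-\omega)$.
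\end{proof}

For $u\in\D$ and $v\in\T=\partial\D$, define
\[
h(u,v)=\frac{|v-u|^2}{1-|u|^2}=\frac1{\Re W(\bar vu)},\qquad h(u)=h(u,1).
\]
We use three simple facts without further comment. First, $|1/W(u)|\le h(u)$. Second, $h(u^m,v^m)\le m\,h(u,v)$ by Julia's lemma. Third, if $W(u)$ is the arithmetic mean of $W(u_1),\dots,W(u_N)$, then $h(u)\le Nh(u_j)$ for every $j$.

Now fix a trajectory $z(t)=F_t(z_0)$ with $\|z_0\|=r$, and put
\[
\eta=\frac{1-r}{1+r},\qquad \rho=\rho(t)=\eta e^{t/2}.
\]
All estimates involving $\rho$ will refer to times at which $\rho\le1$. For $\omega\in\cS_1$ we write
\[
H(\omega,v)=\frac{h(\omega(z(t)),v)}{\rho(t)},\qquad H(\omega)=H(\omega,1).
\]
Theorem \ref{thm:known} gives $W(\|z(t)\|)^2\le1+\rho^{-2}\le2\rho^{-2}$. Hence, along the trajectory,
\begin{equation}\label{eq:depth}
1-|\omega|\ge\frac\rho2,\qquad \frac12\le H(\omega,v)\le2\Big(\frac{|\omega-v|}{\rho}\Big)^2 .
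\end{equation}

\begin{lemma}\label{lem:H}
Along the trajectory we have:
\begin{align*}
&\text{if }\dot u=\fR[\omega],\ v\in\T:&&\dot H(u,v)\le\tfrac12\big(H(\omega)-H(u,v)\big);\\
&\text{if }\dot u=\fA[\omega]:&&\dot H(u)=\tfrac12H(u)-\frac{H(u)^2}{H(\omega)}\le\tfrac14\big(H(\omega)-2H(u)\big);\\
&\text{if }\dot u=\fS[\omega],\ v=\pm1:&&\dot H(u,v)\le\tfrac12\big(H(\omega,v)-H(u,v)\big)-\frac{H(u,v)^2}{2H(\omega,v)}.
\end{align*}
In particular, $\dot H(u)\le0$ if $\dot u=\fA[u^2]$. For a convex combination of fields, the same combination of these estimates holds.
\end{lemma}

\begin{proof}
By symmetry we may take $v=1$. Write $U=X+iY$ and $1/W(\omega)=h(\omega)e^{i\phi}\cos\phi$ with $|\phi|<\pi/2$. Maximizing over $Y$ gives
\[
\Re\frac{U^2}{W(\omega)}=h(\omega)\cos\phi\,\big((X^2-Y^2)\cos\phi-2XY\sin\phi\big)\le h(\omega)X^2 .
\]
Now take real parts in \eqref{eq:U} and use $X=1/h(u)$ and $\dot\rho=\rho/2$.
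\end{proof}

\section{Transfer of boundary contact}\label{sec:cell}

Let $0<\kappa\le1/12$. With $\lambda_\pm=(a\pm b)/2$, define the polynomial
\[
g(a,b,u_+,u_-)=(1-\kappa-\kappa^2+\kappa^2a^2)\frac{a^2+b^2}{2}
+\kappa\lambda_+(1-\lambda_-^2)u_++\kappa\lambda_-(1-\lambda_+^2)u_- .
\]
It vanishes to second order at $0$, and $g(a,-b,u_-,u_+)=g(a,b,u_+,u_-)$.

\begin{lemma}\label{lem:g}
We have $g(\D^4)\subset\D$. For either choice of sign,
\begin{equation}\label{eq:julia}
h(g)\le\big(1-\tfrac\kappa2+2\kappa^2\big)h(a)+\big(1-\tfrac\kappa2\big)h(b,\pm1)+\kappa\,h(u_\pm)
\qquad\text{on }\D^4 .
\end{equation}
\end{lemma}

\begin{proof}
Let $|a|=|b|=1$ and $|u_\pm|\le1$. By symmetry assume $s:=|\lambda_-|\le|\lambda_+|$, and put $d=|1-a^2|$. Then $|a^2+b^2|/2=1-2s^2$ and $|1-\lambda_+^2|\le d+2s$. Also
\[
|1-\kappa-\kappa^2+\kappa^2a^2|=\sqrt{(1-\kappa)^2-\kappa^2(1-\kappa-\kappa^2)d^2}\le1-\kappa-\frac{\kappa^2d^2}4 .
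\]
Therefore
\begin{align*}
|g|&\le(1-2s^2)\Big(1-\kappa-\frac{\kappa^2d^2}4\Big)+\kappa(1+s^2)+\kappa s(d+2s)\\
&\le1-\frac{\kappa^2d^2}4+\kappa sd-(2-5\kappa-2\kappa^2)s^2\ \le\ 1-\Big(s-\frac{\kappa d}2\Big)^2 .
\end{align*}
The maximum principle gives the first assertion.

For every $u_-$ we have $g(1,1,1,u_-)=1$, and the derivatives with respect to $a,b,u_+$ at this point are the three coefficients in \eqref{eq:julia}. Given $u\in\D$, let $\phi_u$ be the automorphism of $\D$ with $\phi_u(0)=u$ and $\phi_u(1)=1$. Then $\phi_u'(1)=h(u)$. Julia's lemma for $\zeta\mapsto g(\phi_a(\zeta),\phi_b(\zeta),\phi_{u_+}(\zeta),u_-)$, applied at $\zeta=0$, gives \eqref{eq:julia} with the upper sign. The lower sign follows by symmetry.
\end{proof}

\begin{definition}
Let $0<\kappa\le1/12$, $0<\gamma\le1/2$ and $\Lambda\ge1$, and put $\eps=\gamma\kappa^2/(8\Lambda)$. A \textit{cell} with \textit{inputs} $u_+,u_-\in\cS_1$ and \textit{control} $\sigma\in\cS_2$ is a pair of coordinates $(a,b)$ governed by
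\begin{align*}
\dot a&=(1-\gamma-\eps)\,\fA[a^2]+\gamma\,\fA[g(a,b,u_+,u_-)]+\eps\,\fA[\sigma^2],\\
\dot b&=(1-\eps)\,\fR[a]+\eps\,\fS[\sigma].
\end{align*}
\end{definition}

The control selects one of the inputs. It needs to be close to $\pm1$ only in a weak sense, measured by $\Lambda$.

\begin{lemma}\label{lem:cell}
A cell has the following properties along every trajectory. The constant $C$ is absolute, and in (ii) and (iii) one sign is used throughout.
\begin{enumerate}
\item[(i)] We always have $\dot H(a)\le\gamma H(a)$.
\item[(ii)] Let $E,M_0\ge0$. Suppose that $H(\sigma,\pm1)\le\Lambda$ on $[t_0-2,t_1]$ and that $H(u_\pm)\le E+M_0e^{-\gamma\kappa(t-t_0)/16}$ on $[t_0,t_1]$. Then, with $M=\max(4M_0,C\Lambda/\eps)$,
\[
H(a)\le\frac{E}{1-3\kappa}+Me^{-\gamma\kappa(t-t_0)/16}\qquad\text{on }[t_0,t_1].
\]
\item[(iii)] Suppose that $u_\pm=a$, that $H(\sigma,\pm1)\le\Lambda$ on $[t_0,t_1]$, and that $\gamma\log(\Lambda/\eps)\le1$. If $H_0$ is the value of $H(a)$ at $t_0$, then
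\[
H(a)\le CH_0\,e^{\gamma\kappa^2(t-t_0)}\qquad\text{on }[t_0,t_1].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X=H(a)$ and $Y=H(b,\pm1)/(1+\kappa^2/4)$. Lemma \ref{lem:H} gives
\begin{equation}\label{eq:X1}
\dot X\le\gamma X-\frac{\eps X^2}{H(\sigma^2)},
\end{equation}
which proves (i). Now consider times at which $H(\sigma,\pm1)\le\Lambda$. Since $X\ge1/2$, we have $\eps\Lambda\le\kappa^2X/4$. Hence Lemma \ref{lem:H} gives
\begin{equation}\label{eq:Y}
\dot Y\le\frac{X-Y}2-\frac{\eps Y^2}{2\Lambda}.
\end{equation}
It also gives $\dot X\le\frac\gamma4(H(g)-2X)+\frac\eps2X$. By \eqref{eq:julia}, with $p=(1-\kappa/2)(1+\kappa^2/4)\in(0,1)$,
\begin{equation}\label{eq:X2}
\dot X\le\frac\gamma4\Big(p(Y-X)-\kappa(1-3\kappa)X+\kappa H(u_\pm)\Big).
\end{equation}
After dropping the last term in \eqref{eq:Y}, the inequalities \eqref{eq:Y} and \eqref{eq:X2} form a linear system with positive off-diagonal coefficients. So $(X,Y)$ stays below any supersolution that is initially larger. We also use that $\dot Y\le c_1-c_2Y^2$ on $[t-1,t]$, with $c_1,c_2>0$, implies $Y(t)\le\sqrt{c_1/c_2}+1/c_2$.

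(ii) By \eqref{eq:X1}, $\frac{d}{dt}(1/X)\ge-\gamma/X+\eps/(2\Lambda)$. Thus $X\le C\Lambda/\eps$ on $[t_0-1,t_0]$, and then \eqref{eq:Y} gives $Y(t_0)\le C\Lambda/\eps$. Put $E_*=E/(1-3\kappa)$ and $D(t)=Me^{-\gamma\kappa(t-t_0)/16}$. We claim that $(E_*+D,\ E_*+(1+\kappa/4)D)$ is a supersolution. For this pair, the right side of \eqref{eq:X2} is at most
\[
\frac{\gamma\kappa}4\Big(\frac14-\frac34+\frac14\Big)D=\dot D,
\]
and $(X-Y)/2$ equals $-\kappa D/8\le(1+\kappa/4)\dot D$. This proves (ii).

(iii) Let $t_2=t_0+1+2\log(\Lambda/\eps)$. By (i), $X\le CH_0$ up to time $t_2$, so we may assume $t_1>t_2$. From \eqref{eq:Y} we get first $Y(t_0+1)\le CH_0\Lambda/\eps$ and then $Y(t_2)\le CH_0$. As $H(u_\pm)=X$, the pair with both entries equal to $CH_0e^{\gamma\kappa^2(t-t_2)}$ is a supersolution on $[t_2,t_1]$.
\end{proof}

\section{Polydiscs of growing dimension}\label{sec:tree}

\begin{proof}[Proof of Theorem \ref{thm:power}]
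Let $K=2^L$ with $L$ large. For $0\le i\le L$, let $\Omega_i$ be the group of roots of unity of order dividing $2^{L-i}$.

Step 1 (The generator): We use $3K$ coordinates.
\begin{itemize}
\item For each $\xi\in\Omega_0$, a coordinate $a_{0,\xi}$ with $\dot a_{0,\xi}=\fR[a_{0,\xi}]$.
\item A coordinate $v$ with $\dot v=\fR[\omega]$, where $W(\omega)$ is the mean of the $K$ functions $W(a_{0,\xi})$.
\item For $1\le i\le L$ and $\xi\in\Omega_i$, a cell $(a_{i,\xi},b_{i,\xi})$ with $\kappa=1/12$, $\gamma=1/2$ and $\Lambda=2K^2$. Choose a square root $\xi'$ of $\xi$, with $\xi'=1$ if $\xi=1$. The inputs are $u_\pm=a_{i-1,\pm\xi'}$, and the control is $\sigma=(v^{2^{i-1}}/\xi')^3$.
\item A coordinate $z_1$ with $\dot z_1=\fA[a^2]$, where $a:=a_{L,1}$.
\end{itemize}
Let $f$ be the starlike mapping given by Lemma \ref{lem:adm}. Let $w$ be the vector with $a_{0,\xi}=\bar\xi$, $v=1$ and all other entries $0$. We regard the coordinates of $F_t(\zeta w)$ as functions of $t\ge0$ and $\zeta\in\D$. Solving the linear equation \eqref{eq:U} for $W(z_1)$, we find that the $z_1$-component of $f$ satisfies
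\begin{equation}\label{eq:read}
f_1(\zeta w)=\int_0^\infty e^t\frac{a(t,\zeta)^2}{1-a(t,\zeta)^2}\,dt .
\end{equation}

Step 2 (Symmetry): Replacing $\xi'$ by $-\xi'$ in a cell changes the sign of $b_{i,\xi}(t,\zeta)$ and leaves $a_{i,\xi}(t,\zeta)$ unchanged. For $\alpha\in\Omega_0$ we have $v(t,\alpha\zeta)=\alpha v(t,\zeta)$, and also $v(t,\bar\zeta)=\overline{v(t,\zeta)}$. By uniqueness of solutions and induction on $i$,
\[
a_{i,\xi\alpha^{2^i}}(t,\alpha\zeta)=a_{i,\xi}(t,\zeta),\qquad
a_{i,\bar\xi}(t,\bar\zeta)=\overline{a_{i,\xi}(t,\zeta)} .
\]
Take $i=L$. It follows that $f_1(\zeta w)$ is a power series in $\zeta^K$, and that the integrand in \eqref{eq:read} is nonnegative for real $\zeta$.

Step 3 (Growth): Consider the trajectory of $rw$, $0<r<1$. Lemma \ref{lem:H} gives $H(a_{0,1})\le1$. Hence $H(\omega)\le K$ and $H(v)\le K$. So $H(\sigma)\le\Lambda$ in every cell with $\xi=1$. By Lemma \ref{lem:cell} (ii) and induction,
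\[
H(a_{i,1})\le(4/3)^i+C\,4^iK^4e^{-(t-2)/384}\qquad(t\ge2).
\]
Thus there is an absolute constant $C_1$ such that $H(a)\le E:=2(4/3)^L$ for $t\ge t_*:=C_1L$. Choose $r$ so that $E\rho(t_*+1)=1/3$. Then $\eta\ge e^{-C_2L}$ with $C_2$ absolute, and $a(t,r)\ge1/2$ on $[t_*,t_*+1]$. By \eqref{eq:read},
\[
f_1(rw)\ge e^{t_*}/3\ge c\,(9/16)^L\eta^{-2}.
\]
Suppose that $\mu_m(3m)\le Cm^{1+\delta}$ for all $m$. Only positive multiples of $K$ occur as degrees in $f_1(\zeta w)$, and $\mu_m(3K)\le\mu_m(3m)$ for these. Therefore
\[
f_1(rw)\le C\sum_{l\ge1}(Kl)^{1+\delta}r^{Kl}\le C'K^{-1}\eta^{-2-\delta}.
\]
This gives $(9/8)^L\le C''e^{\delta C_2L}$ for all large $L$, which is false if $\delta C_2<\log(9/8)$.
\end{proof}

\section{Polydiscs of fixed dimension}\label{sec:fixed}

In this section $T$ is a large parameter. The constants $c,C>0$ do not depend on $T$ or on the index $j$ introduced below. We define $r$ by $\eta=e^{-3T/2}$, so that $\rho\le1$ exactly for $t\le3T$.

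\subsection{A source of boundary contact}

Take two coordinates $y,\tilde y$ with
\begin{equation}\label{eq:source}
\dot y=\fR[y],\qquad \dot{\tilde y}=\fR[-iy].
\end{equation}
Define the holomorphic function $B$ on the upper half-plane by
\[
\frac{B'(y)}{B(y)}=-\frac{W(y)}{yW(-iy)},\qquad B(e^{i\pi/4})=1 .
\]
The upper half-disc is invariant under the flow of $y$, and $\tilde yB(y)$ is constant along trajectories. For $0<\theta<\pi/2$,
\begin{equation}\label{eq:argB}
\frac1i\frac{d}{d\theta}\log B(e^{i\theta})=\frac{\tan(\pi/4-\theta/2)}{\tan(\theta/2)}>0 .
\end{equation}
Hence $|B|=1$ on this arc, and $\theta+\arg B(e^{i\theta})=2\log\theta+\text{const}+O(\theta)$ as $\theta\to0$. For large integers $j$, let $\theta_j$ be the angle at which this function equals $-2\pi j$, and put
\[
\zeta_j=e^{i\theta_j},\qquad \tau_j=2\log\frac{\sin(\pi/8)}{\sin(\theta_j/2)} .
\]
Then $\zeta_jB(\zeta_j)=1$, $\theta_j\sim ce^{-\pi j}$ and $\tau_j=2\pi j+O(1)$.

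From now on, $j$ runs through the indices with $T\le\tau_j\le2T$. Their number $N$ satisfies $cT\le N\le T$. The points $\zeta_j$ lie within $Ce^{-T/2}$ of $1$, and their mutual distances are at least $ce^{-T}$. The \textit{$j$-th trajectory} is the one starting at $r\zeta_jw$. Here $w$ is a vector with entries $0$ or $1$, which we specify as the coordinates are introduced. Its entries for $y$ and $\tilde y$ are $1$.

\begin{lemma}\label{lem:source}
There is a function $\omega_0(y,\tilde y)$ in $\cS_2$, independent of $T$, such that $H(\omega_0)\le C$ on $[\tau_j,\tau_j+\frac12]$ along the $j$-th trajectory, for every $j$.
\end{lemma}

\begin{proof}
Let $J=\{e^{i\theta}:\pi/4\le\theta\le\pi/3\}$. We localize $W(\tilde yB(y))$ near $J$ by a standard $\bar\partial$-argument. Write $y=e^{i\theta-d}$ with $d>0$, and put
\[
\chi(y)=\big(\chi_0(\theta)+id\chi_0'(\theta)\big)\chi_1(d).
\]
Here $\chi_0,\chi_1\ge0$ are smooth. The function $\chi_0$ has compact support in $(0,\pi/2)$ and equals $1$ near $[\pi/4,\pi/3]$, and $\chi_1=1$ near $0$. By \eqref{eq:argB}, if the support of $\chi_1$ is small, then $|B|\le1-cd$ on the support of $\chi$. There $|W(\tilde yB(y))|\le C/d$. Since $\Im\chi$ and $\bar\partial\chi$ are $O(d)$, the function $W(\tilde yB)\,\bar\partial\chi$ is bounded on $\D^2$, and
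\[
\Re\big(\chi W(\tilde yB)\big)\ge\chi_0\chi_1\Re W(\tilde yB)-C .
\]
Let $V$ be the Cauchy transform of $W(\tilde yB)\,\bar\partial\chi$ over $\D$ in the variable $y$. It is bounded and holomorphic in $\tilde y$, and $\Phi=\chi W(\tilde yB)-V$ is holomorphic on $\D^2$. Subtract from $\Phi$ its Taylor polynomial of degree one at $0$, add a large positive constant, and divide by that constant. The result has the form $W(\omega_0)$ with $\omega_0\in\cS_2$. It satisfies $\Re W(\omega_0)\ge c\Re W(\tilde yB(y))$ for $y\in\D$ near $J$.

Along the $j$-th trajectory,
\[
\frac{y}{(1-y)^2}=\frac{e^{-t}r\zeta_j}{(1-r\zeta_j)^2}=-\frac{e^{\tau_j-t}}{4\sin^2(\pi/8)}\big(1+O(\eta/\theta_j)\big).
\]
We have $\eta/\theta_j\le C\rho(\tau_j)\le Ce^{-T/2}$ and $e^{1/2}\sin^2(\pi/8)<\sin^2(\pi/6)$. So for large $T$, the point $y$ is near $J$ throughout $[\tau_j,\tau_j+\frac12]$. At these times
\[
\tilde yB(y)=r\zeta_jB(r\zeta_j)=1+O(\eta/\theta_j)=1+O(\rho),
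\]
while $1-|\tilde yB(y)|\ge1-|\tilde y|\ge\rho/2$ by \eqref{eq:depth}. Hence $\Re W(\tilde yB(y))\ge c/\rho$.
\end{proof}

\subsection{Switches}

We need controls that pass from $+1$ to $-1$ at a prescribed delay after $\tau_j$. Time dependence will be encoded by two coordinates that rotate in opposite directions. The next lemma is an elementary quantitative form of the classical fact that $\{(u,\bar u):u\in\T\}$ is a peak interpolation set for the bidisc algebra, see \cite[Chapter 6]{Rud69}.

\begin{lemma}\label{lem:ext}
Let $F(u)=\sum_{l\in\mathbb Z}c_ll^0u^l$ be a function on $\T$ with $|F|\le Q$, where $Q>0$, and with $\Gamma:=\sum l^2|c_l|<\infty$. Put
\[
\tilde F(u,u')=\sum_{l\ge0}c_lu^l+\sum_{l>0}c_{-l}\,u'^{\,l}\big(1+l(1-uu')\big).
\]
Then $\tilde F(u,\bar u)=F(u)$ on $\T$, and $\tilde F$ has Lipschitz constant at most $C\Gamma$ on $\overline{\D}{}^2$. For every integer $M\ge8\Gamma/Q$,
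\[
\Big|\tilde F(u,u')\Big(\frac{1+uu'}2\Big)^M\Big|\le Q\qquad\text{on }\overline{\D}{}^2 .
\]
\end{lemma}

\begin{proof}
The first two assertions are immediate. For the third it suffices to consider $|u|=|u'|=1$. Put $\xi=uu'$ and $d=|1-\xi|$. The derivative of $\xi^l(1+l(1-\xi))$ is $l(l+1)\xi^{l-1}(1-\xi)$, so this polynomial differs from $1$ by at most $l^2d^2$. Hence $|\tilde F(u,u')|\le Q+\Gamma d^2$. On the other hand, $|(1+\xi)/2|^M\le e^{-Md^2/8}$.
\end{proof}

Introduce four coordinates $s,x,v_+,v_-$. Define $\omega_1\in\cS_1$ by $W(\omega_1)=\frac1N\sum_jW(\bar\zeta_js)$, put $\phi=2\arctan(1/T)$, and let
\begin{equation}\label{eq:clock}
\dot s=\fR[\omega_1],\qquad
\dot x=\Big(1-\frac1T\Big)\fA[x^2]+\frac1T\fA[\omega_1^2],\qquad
\dot v_\pm=\fR[e^{\pm i\phi}x].
\end{equation}
Given a delay $0<L\le T/3$, introduce one more coordinate $q$ with
\begin{equation}\label{eq:timer}
\dot q=\nu\fA[-x^2]+(1-\nu)\fR[x],\qquad \nu=\frac{T}{2(T+L)} .
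\end{equation}
The entry of $w$ is $0$ for $x$, and $1$ for $s$, $v_\pm$ and $q$.

\begin{lemma}\label{lem:switch}
There is an absolute constant $C_0$ with the following property. Let $T$ be large and put $t_j=\tau_j(1+L/T)$. Then there is a function $\sigma(q,v_+,v_-)$ in $\cS_2$ such that, along the $j$-th trajectory and for every $j$,
\[
H(\sigma,1)\le T^{C_0}\ \text{ on }[0,t_j-C_0],\qquad
H(\sigma,-1)\le T^{C_0}\ \text{ on }[t_j+C_0,3T].
\]
\end{lemma}

\begin{proof}
Step 1 (Motion of the new coordinates): Lemma \ref{lem:H} gives $\frac{d}{dt}h(s,\zeta_j)\le\frac N2h(s,\zeta_j)$. Hence $h(\omega_1^2)\le4T\eta$ for $t\le1/T$. By \eqref{eq:U},
\[
\frac{d}{dt}\frac1{h(x)}\ge-\frac{1+1/T}{2h(x)}+\frac1{Th(\omega_1^2)} .
\]
Since $x(0)=0$, it follows that
\[
\frac{e^{t/2}}{h(x)}\ge c\Big(1+\frac{\min(t,1/T)}{T^2\eta}\Big)\qquad(0\le t\le3T).
\]
As $\log(1/\eta)=3T/2$, we obtain
\begin{equation}\label{eq:int}
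\int_0^{3T}e^{-t/2}h(x)\,dt\le CT^4\eta .
\end{equation}
The inequality $1-|x|^2\le C|1-x|\,|1+e^{\pm i\phi}x|$ holds on $\D$. It shows that
\[
\Big|\frac1{W(e^{\pm i\phi}x)}-\frac1{W(e^{\pm i\phi})}\Big|\le Ch(x).
\]
Together with $|W(-x^2)|\le2h(x)$, this gives
\[
\dot v_\pm=\pm\frac iTv_\pm+O(h(x)),\qquad \dot q=-\frac\nu2(1-q^2)+O(h(x)).
\]
Define $q_j(t)\in\T$ by $W(q_j(t))=e^{-\nu t}W(\zeta_j)$. It solves the last equation without the error term. The field $-\frac\nu2(1-q^2)$ has Lipschitz constant $\nu\le1/2$ on $\overline\D$. So Gronwall's inequality and \eqref{eq:int} yield
\begin{equation}\label{eq:track}
|q-q_j(t)|+|v_+-\zeta_je^{it/T}|+|v_--\zeta_je^{-it/T}|\le CT^4\rho .
\end{equation}
Moreover, $|W(q_j(t))|$ is comparable to $e^{\nu(t_j-t)}$, and $\nu\ge1/4$. So there is an absolute $C_1$ such that $|q_j-1|\le1/8$ for $t\le t_j-C_1+1$ and $|q_j+1|\le1/8$ for $t\ge t_j+C_1-1$. Put
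\[
I_j^+=[0,t_j-C_1],\qquad I_j^-=[t_j+C_1,3T].
\]

Step 2 (Peak functions): Choose smooth functions $0\le\chi_j^\pm\le1$ that equal $1$ on $I_j^\pm$, vanish at distance $\ge1$ from $I_j^\pm$, and have uniformly bounded derivatives up to order three. Define functions on $\T$ by
\[
F_j^\pm(e^{it/T})=\pm1+\chi_j^\pm(t)\big(\overline{q_j(t)}\mp1\big),\qquad -1\le t<2\pi T-1 .
\]
Then $|F_j^\pm|\le1$ and $|F_j^\pm\mp1|\le1/8$. Their $C^3$-norms are $O(T^3)$, so $\Gamma=O(T^3)$ in Lemma \ref{lem:ext}. Put
\[
d_j=\Big(\frac{1+\bar\zeta_j^{\,2}v_+v_-}2\Big)^{\lceil T^4\rceil},\qquad
\omega_j^\pm=q\,\tilde F_j^\pm(\bar\zeta_jv_+,\bar\zeta_jv_-)\,d_j .
\]
Lemma \ref{lem:ext}, applied to $F_j^\pm$ and to $F_j^\pm\mp1$, shows that $\omega_j^\pm\in\cS_1$ and $|\omega_j^\pm\mp qd_j|\le1/8$. The Lipschitz constant of $\omega_j^\pm$ is at most $T^C$. For $t\in I_j^\pm$, its value at $(q_j(t),\zeta_je^{it/T},\zeta_je^{-it/T})$ is $1$. By \eqref{eq:track} and \eqref{eq:depth}, $H(\omega_j^\pm)\le T^C$ on $I_j^\pm$ along the $j$-th trajectory. So the functions $\Psi_\pm=\frac1N\sum_jW(\omega_j^\pm)$ satisfy
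\begin{equation}\label{eq:Psi}
\Re\Psi_\pm\ge\frac1{T^C\rho}\qquad\text{on }I_j^\pm\text{ along the $j$-th trajectory.}
\end{equation}
For any two indices $j,l$ we have $|d_j-d_l|\le CT^4e^{-T/2}$. Hence $|\omega_j^++\omega_l^-|\le1/2$ on the whole polydisc. At each point, therefore, either all $\omega_j^+$ or all $\omega_l^-$ have distance at least $3/4$ from $1$. This gives
\begin{equation}\label{eq:min}
\min(|\Psi_+|,|\Psi_-|)\le3\qquad\text{everywhere.}
\end{equation}

Step 3 (Combining the two signs): Put $\psi_\pm=\Psi_\pm/(\Psi_\pm+1000)$ and $A_\pm=(1-\psi_\pm)^2$. Since $|\psi_\pm|^2\le\Re\psi_\pm$, we have $1-|\psi_\pm|\ge|A_\pm|/2$ and $|1-A_\pm|\le2|\psi_\pm|$. By \eqref{eq:min}, at each point one of $|\psi_\pm|$ is at most $0.003$. So $D=1-(1-A_+)(1-A_-)$ satisfies $|D|\ge0.9$, and
\[
\sigma_0=\frac{\psi_+A_--\psi_-A_+}{D}
\]
is holomorphic. Where $|\Psi_-|\le3$,
\[
|\sigma_0-\psi_+|=\frac{|A_+|\,|\psi_+(1-A_-)+\psi_-|}{|D|}\le\frac{|A_+|}4 .
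\]
In the same way, $|\sigma_0+\psi_-|\le|A_-|/4$ where $|\Psi_+|\le3$. Hence $|\sigma_0|<1$. Since $\Psi_+(0)=\Psi_-(0)$, we get $\sigma_0\in\cS_1$. These estimates also give
\[
|\sigma_0\mp1|\le C/\Re\Psi_\pm .
\]
Indeed, this is trivial where $\Re\Psi_\pm\le3$, and elsewhere $|\Psi_\mp|\le3$ by \eqref{eq:min}. By \eqref{eq:Psi} and \eqref{eq:depth}, the function $\sigma=\sigma_0^3$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fixed}}

We may assume $n=3k+7$ and $\beta\ge0$. Choose $\alpha>2^{-k}$ with $\beta<\frac12-2\alpha$. Constants may now depend on $k$, $\alpha$ and $\beta$. Put
\[
\alpha_i=\alpha^{1-i/k},\qquad L_i=2T^{\alpha_i}\qquad(0\le i\le k).
\]
Then $\alpha_{i-1}<\alpha_i<2\alpha_{i-1}$, $L_0=2T^\alpha$ and $L_k=2T$.

Step 1 (The generator): To the six coordinates in \eqref{eq:source} and \eqref{eq:clock} we add a coordinate $a_0$ with
\[
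\dot a_0=\Big(1-\frac1{L_0}\Big)\fA[a_0^2]+\frac1{L_0}\fA[\omega_0].
\]
For each $1\le i\le k$ we add three more. The first is a coordinate \eqref{eq:timer} with delay $L=L_{i-1}/3$. The other two form a cell $(a_i,b_i)$ whose control is the corresponding function from Lemma \ref{lem:switch}. Its inputs and parameters are
\[
u_+=a_{i-1},\quad u_-=a_i,\qquad
\gamma=(\log T)^{-2},\quad \kappa=\frac{(\log T)^4}{L_{i-1}},\quad \Lambda=T^{C_0}.
\]
The entries of $w$ for all $a_i$ and $b_i$ are $0$. There are $3k+7$ coordinates in total. Let $f$ be the starlike mapping given by Lemma \ref{lem:adm}.

Step 2 (Each cell prolongs the contact): We claim that, along the $j$-th trajectory and for $0\le i\le k$,
\begin{equation}\label{eq:claim}
H(a_i)\le CL_0\qquad\text{if }\ L_i/6\le t-\tau_j\le L_i\ \text{ and }\ t\le3T .
\end{equation}
For $i=0$, Lemma \ref{lem:H} gives
\[
\frac{d}{dt}\frac1{H(a_0)}\ge-\frac1{2L_0H(a_0)}+\frac1{L_0H(\omega_0)},
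\]
and the claim follows from Lemma \ref{lem:source}.

Assume \eqref{eq:claim} for $i-1$. The switching time $t_j$ of the $i$-th cell satisfies
\[
L_{i-1}/3\le t_j-\tau_j\le2L_{i-1}/3 .
\]
Apply Lemma \ref{lem:cell} (ii) with the upper sign, $E=CL_0$ and $M_0=0$ on $[\tau_j+L_{i-1}/6,\ t_j-C_0]$. This interval has length at least $L_{i-1}/7$. We have $\Lambda/\eps\le T^C$ and $\gamma\kappa L_{i-1}=(\log T)^2$, so the exponential term is at most $1$ at its end. Thus $H(a_i)\le CL_0$ at time $t_j-C_0$. By part (i), the same holds at time $t_j+C_0$ with a larger constant.

For large $T$ we have
\[
\gamma\log(\Lambda/\eps)\le1,\qquad \gamma\kappa^2L_i=\frac{(\log T)^6L_i}{L_{i-1}^2}\le1 .
\]
So part (iii) with the lower sign gives $H(a_i)\le CL_0$ from time $t_j+C_0$ until time $\min(\tau_j+L_i,3T)$. Since $t_j+C_0\le\tau_j+L_i/6$, this proves \eqref{eq:claim}.

Step 3 (Large values of $f$): Let $C$ be the constant in \eqref{eq:claim} for $i=k$, and define $t_*$ by $CL_0\,\rho(t_*)=1/3$. Then $t_*=3T-O(\log T)$, so $T/3\le t_*-\tau_j\le2T$ for all $j$. At time $t_*$ we therefore have $h(a_k)\le1/3$, and hence $|a_k|\ge1/2$, on all $N$ trajectories. By Theorem \ref{thm:known},
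\[
\|f(r\zeta_jw)\|=e^{t_*}\|f(F_{t_*}(r\zeta_jw))\|\ge\frac{e^{t_*}}8\ge cL_0^{-2}\eta^{-2}.
\]
Consequently,
\begin{equation}\label{eq:lower}
\sum_j\|f(r\zeta_jw)\|^2\ge c\,T^{1-4\alpha}\eta^{-4}.
\end{equation}

Step 4 (Coefficients): Suppose that \eqref{eq:main} is false, so that $\mu_m(n)\le Cm(\log(m+1))^\beta$ for all $m$. Let $\varphi(\zeta)=\sum c_m\zeta^m$ be a component of $f(\zeta w)$. The discs of radius $(1-r)/2$ about the points $r\zeta_j$ are disjoint for large $T$, because their centres are at least $ce^{-T}$ apart. They lie in an annulus of width $1-r$ and outer radius $(1+r)/2$. The mean value inequality and Parseval's identity give
\[
\sum_j|\varphi(r\zeta_j)|^2\le\frac C\eta\sum_{m\ge1}|c_m|^2\Big(\frac{1+r}2\Big)^{2m}
\le C\eta^{-4}\Big(\log\frac1\eta\Big)^{2\beta}\le CT^{2\beta}\eta^{-4}.
\]
Sum over the $n$ components and compare with \eqref{eq:lower}. We get $T^{1-4\alpha}\le CT^{2\beta}$ for all large $T$, which contradicts the choice of $\alpha$. \qed

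\begin{remark}
Let $J_t=(I-tG)^{-1}$ be the nonlinear resolvents of $G$, which form a decreasing Loewner chain by \cite{HSS24}. By the formula $F_t=\lim_{l\to\infty}J_{t/l}^{\circ l}$ of Reich and Shoikhet \cite{RS97}, each of our mappings is a locally uniform limit of normalized iterates $(1+t)^lJ_t^{\circ l}$. So both theorems also hold for the class of these iterates. They hold as well for the class of mappings with parametric representation, which contains the starlike mappings.
\end{remark}

\begin{remark}
The mapping in the proof of Theorem \ref{thm:fixed} depends on $T$. We do not know whether a single starlike mapping of some $\D^n$ can violate $P_m=O(m)$, or whether power growth as in Theorem \ref{thm:power} occurs in a fixed dimension. The dimension $16$ has not been optimized. We might ask whether Littlewood's estimate survives on the bidisc.
\end{remark}

\end{document}
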